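\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\CFL}{\boldsymbol{\mathcal{CFL}}}
\newcommand{\LL}{\mathbb{CFL}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\tw}{\mathrm{tw}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Cone}{Cone}
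\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}

\title{Link lattice homology beyond rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodzik, Liu and Zemke proved that the link lattice complex of a plumbing tree computes the link Floer complex when the ambient manifold $Y$ is a rational homology sphere. We prove the equivalence for all plumbed knots and two-component links, with no hypothesis on $Y$, and for all plumbed links when $b_1(Y)\le 1$. Modulo $U$, we prove it for every plumbed link. Both bounds are sharp: the equivalence fails for a three-component link in $\#^2S^1\times S^2$. It also fails for a link with rationally null-homologous components, in a torsion $\Spin^c$ structure.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

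\subsection{Overview}

N\'emethi \cite{Nem} associated to a plumbing tree a combinatorial invariant called lattice homology. Ozsv\'ath, Stipsicz and Szab\'o related it to Heegaard Floer homology by a spectral sequence \cite{OSS1}, and Zemke \cite{Z2} proved that the two theories agree for every tree, whatever the first Betti number of the plumbed manifold.

A version for knots was introduced in \cite{OSS2} and compared with knot Floer homology in L-spaces in \cite{OSS3}. Borodzik, Liu and Zemke \cite{BLZ} treated links. Let $\Gamma$ be a tree whose vertices are divided into weighted vertices $V_G$ and arrows $V_\uparrow$, with $\ell=|V_\uparrow|\ge1$. It presents an $\ell$-component link $L$ in a plumbed manifold $Y$. Put
\[
R=\F[W_1,Z_1,\dots,W_\ell,Z_\ell],\qquad \widehat R=\F[[W_1,Z_1,\dots,W_\ell,Z_\ell]],\qquad \F=\Z/2.
\]
(The variables are called $\mathscr U_j,\mathscr V_j$ in \cite{BLZ}.) Write $\CFL(Y,L)$ for the link Floer complex over $\widehat R$, and $\LL(\Gamma,V_\uparrow)$ for the link lattice complex. Then \cite[Theorem 1.1]{BLZ} gives a homotopy equivalence of $A_\infty$-modules over $\widehat R$,
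\begin{equation}\label{eq:main}
\CFL(Y,L)\simeq \LL(\Gamma,V_\uparrow),
\end{equation}
under the hypothesis $b_1(Y)=0$.

Both sides make sense for every tree. The standing assumption in \cite[Section 4]{BLZ}, that the components of $L$ are rationally null-homologous, is needed only for the gradings. In view of the closed case, one expects \eqref{eq:main} to hold in general. We show that it holds well beyond rational homology spheres, but not always.

\subsection{The equivalence when $b_1>0$}

A \emph{branch} at a vertex $v$ is a component $B$ of $\Gamma-v$. Let $Q_B$ be the intersection matrix of the weighted vertices of $B$, and let $a\in B$ be the neighbor of $v$.

\begin{define}
The branch $B$ is \emph{essential} if $a\in V_G$ and some $\gamma\in\ker Q_B$ has $\gamma_a\ne0$. It is \emph{critical} if it is essential and contains an arrow.
\end{define}

Thus $B$ is essential when the knot represented by $v$ has infinite order in the first homology of the manifold plumbed along $B$.

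\begin{thm}\label{thm:positive}
Suppose that there are at most two critical branches at each vertex of $V_G$. Then \eqref{eq:main} holds. The equivalence respects $\Spin^c$ structures, and it preserves the Maslov and Alexander gradings coming from the link surgery formula whenever these are defined.
\end{thm}

Three critical branches at one vertex contain three arrows. Moreover, the combinations of their kernel vectors whose values at the neighbors of $v$ sum to zero lie in the kernel of the full intersection matrix, so $b_1(Y)\ge2$. This gives:

\begin{cor}\label{cor:range}
The equivalence \eqref{eq:main} holds if $\ell\le2$, and it holds if $b_1(Y)\le1$. In particular, knot lattice homology computes the knot Floer complex for every plumbing tree.
\end{cor}

On the lattice complex, all products $W_jZ_j$ act by the same map $U$. After dividing by one of them, no hypothesis is needed.

\begin{thm}\label{thm:modU}
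For every $\Gamma$ and every $j$, there is a homotopy equivalence
\[
\CFL(Y,L)/(W_jZ_j)\simeq\LL(\Gamma,V_\uparrow)/U
\]
of $A_\infty$-modules over $\widehat R/(W_jZ_j)$, with the compatibilities of Theorem~\ref{thm:positive}.
\end{thm}

By taking derived tensor products over this ring, one recovers the hat and minus versions of link Floer homology of every plumbed link from the lattice complex.

\subsection{Counterexamples}

Consider the following two trees.
\begin{itemize}
\item $B_1$ is a chain $a,c,c'$ with weights $-2,-1,-2$, with an arrow attached to $c$.
\item $B_2$ has a vertex $a$ of weight $-24$, joined to a vertex $c$ of weight $-1$. For $j=1,2$, the vertex $c$ is joined to a vertex $z_j$ of weight $0$, which is joined to two vertices $u_j,b_j$ of weight $-1$. An arrow is attached to each $b_j$. Finally, we attach leaves of weight $-24$: there are $23$ at $c$, there are $24$ at each $u_j$, and there are $20$ at each $b_j$.
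\end{itemize}
Form $\Gamma_i$ from three copies of $B_i$ by joining their vertices $a$ to a new vertex $v$ of weight $0$.

\begin{thm}\label{thm:counter}
For $\Gamma_1$ and $\Gamma_2$ we have $b_1(Y)=2$, and \eqref{eq:main} fails, even if gradings and $\Spin^c$ structures are ignored.
\begin{enumerate}
\item The tree $\Gamma_1$ presents a three-component link in $\#^2S^1\times S^2$.
\item The tree $\Gamma_2$ presents a six-component link, each of whose components is rationally null-homologous. The two complexes already differ in a torsion $\Spin^c$ structure.
\end{enumerate}
\end{thm}

The first example shows that neither bound in Corollary~\ref{cor:range} can be raised. The second shows that the failure persists where all the gradings of \cite{BLZ} are defined. We do not claim that the hypothesis of Theorem~\ref{thm:positive} is necessary for each individual tree, and we leave one range open.

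\begin{question}
Does \eqref{eq:main} hold for plumbed links with three, four or five components, all rationally null-homologous?
\end{question}

\subsection{Relation to earlier work}

As in \cite{Z2,BLZ}, we start from Zemke's connected sum formula \cite{Z1} for the link surgery complex of Manolescu and Ozsv\'ath \cite{MO}. This formula is a tensor product with a correction term, and the lattice complex is what remains when all corrections are dropped. Zemke removes the correction when one summand is rationally null-homologous \cite[Corollary 4.8]{Z2}, which is the case used in \cite{BLZ}. He removes it by a second argument for closed manifolds with $b_1>0$. Our treatment of branches without arrows is a relative counterpart of that step.

For the counterexamples, we regard modules over Zemke's surgery algebra as sheaves on a toric surface, in the spirit of mirror symmetry for the Tate curve \cite{LP}. The correction at a trivalent vertex becomes a class in $H^1(S,T_S\otimes T_S)$ for $S=T^*\mathbb P^1$, which is nonzero in characteristic two. We detect it with a form of the McKay correspondence \cite{KV}.

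The formality theorem of \cite{BLZ} has been extended to all two-component L-space links by Chen, Zemke and Zhou \cite{CZZ}. Hendricks, Stoffregen and Zemke \cite{HSZ} showed that formality fails for the Borromean rings, which are not plumbed. They also study link Floer complexes as deformations governed by $\Ext$ groups, as we do in Section~\ref{sec:obstruction}.

\subsection{Structure of the paper}

Section~\ref{sec:background} collects the results that we use about the surgery formula. Section~\ref{sec:untwist} proves Theorems~\ref{thm:positive} and~\ref{thm:modU}. Section~\ref{sec:obstruction} constructs the obstruction class, and Section~\ref{sec:examples} evaluates it on $\Gamma_1$ and $\Gamma_2$.

\section{Background on the surgery formula}\label{sec:background}

\subsection{Modules over the surgery algebra}

Let $\cO_0=\F[W,Z]$ and $\cO_1=\F[U,T^{\pm1}]$, and write $U=WZ$ in $\cO_0$. Define ring maps $\sigma,\tau\colon\cO_0\to\cO_1$ by
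\[
\sigma(W)=UT^{-1},\quad\sigma(Z)=T,\quad\tau(W)=T^{-1},\quad\tau(Z)=UT.
\]
A type-$D$ module over the surgery algebra $\cK$ of \cite{Z1}, or \emph{$\cK$-module}, consists of free complexes $X_0$ over $\cO_0$ and $X_1$ over $\cO_1$, and chain maps $\sigma,\tau\colon X_0\to X_1$ which are semilinear over the ring maps of the same names. Free complexes come with bases, which may be infinite. We allow extra coefficients in an algebra $\cP$ which is a tensor product of commutative algebras and copies of $\cK$. In that case ``free complex'' means type-$D$ module, and all maps are $\cP$-linear.

Applying $\d/\d W$ and $\d/\d Z$ to the matrix of the differential gives endomorphisms $\Phi,\Psi$ of $X_0$. Applying $\d/\d U$ and $T\,\d/\d T$ gives endomorphisms $\phi,\psi$ of $X_1$. Differentiating $\d^2=0$ shows that these are chain maps which commute and square to zero up to homotopy; for the squares, use the second divided derivative. Differentiating $\d f=f\d$ shows that they commute up to homotopy with linear chain maps. For the semilinear maps, the chain rule gives
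\begin{equation}\label{eq:chain}
\begin{aligned}
\sigma\Phi&\simeq T\phi\,\sigma,&\qquad \sigma\Psi&\simeq T^{-1}(\psi+U\phi)\,\sigma,\\
\tau\Phi&\simeq T(\psi+U\phi)\,\tau,& \tau\Psi&\simeq T^{-1}\phi\,\tau.
\end{aligned}
\end{equation}

The product $X^1\otimes\dots\otimes X^k$ of $\cK$-modules is formed by tensoring over $\cO_0$ and over $\cO_1$, with the maps $\sigma\otimes\dots\otimes\sigma$ and $\tau\otimes\dots\otimes\tau$. The coefficient algebras are tensored over $\F$. We write $\Phi_i,\Psi_i,\phi_i,\psi_i$ for the operators on the $i$th factor. For an automorphism $e$ of $X_1$, set
\[
\Sigma(X,e)=\Cone(\sigma+e\tau\colon X_0\to X_1),
\]
a free complex over $\F[U]\otimes\cP$.

\subsection{Plumbed links}\label{sub:plumbed}

The surgery hypercube \cite{MO} of a framed $n$-component link in $S^3$ is a finitely generated type-$D$ module over $\cK^{\otimes n}$ \cite{Z1}. It carries an Alexander multigrading $A$. The differential is homogeneous, except that each occurrence of $\tau_u$ shifts $A$ by the $u$th column of the linking matrix. The edge map $\sigma_u$ becomes a homotopy equivalence after inverting $Z_u$, and $\tau_u$ becomes one after inverting $W_u$. Changing a framing multiplies $\tau_u$ by a power of $T_u$.

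The hypercube depends on a choice, for each component, of one of the two arcs between its basepoints. These are called alpha-parallel and beta-parallel. We use the following results.

\begin{thm}[Zemke]\label{thm:input}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 5.2]{BLZ}, \cite{Z3})} Let $J\cup L\subset S^3$ carry alpha-parallel arcs, with any integral framing on $J$. Apply $\Sigma(-,1)$ at each component of $J$, take the part $X_0$ at each component of $L$, and replace the direct sum over monomials by the direct product. The result is homotopy equivalent over $\widehat R$ to the link Floer complex of $L$ in the surgery on $J$, compatibly with $\Spin^c$ structures.
\item \textup{(\cite[Sections 13--14]{Z1})} Switching the arc on a component replaces its map $\tau$ by $(1+\phi\psi)\tau$.
\item \textup{(\cite{Z1}, \cite[Equation (3.2)]{Z2})} Let $X^1,X^2$ be the hypercubes of two links, viewed as $\cK$-modules for components $K_1,K_2$ with arcs of opposite types. For one of the two arcs on $K_1\#K_2$, the hypercube of the connected sum is $X^1\otimes X^2$ with $\tau$ replaced by $(1+(\phi_1+\phi_2)\psi_1)\tau$.
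\item \textup{(\cite[Section 16]{Z1}; see \cite[Section 5.3]{BLZ})} For suitable arcs, the Hopf link has a hypercube $H$ with the following properties. Each vertex is a free resolution $F_1\to F_0$ of its homology. The edge maps preserve the subscript, called the \emph{Hopf degree}, and the diagonal maps raise it by one.
\end{enumerate}
\end{thm}

In the notation of \cite{Z1,Z2}, the operator $\phi$ is $\mathscr V^{-1}\Phi_w$, and $\psi$ is the homology action $\mathscr U\Phi_w+\mathscr V\Psi_z$ of the component.

The link in $S^3$ associated to $\Gamma$ is a connected sum of Hopf links, one for each edge. Choose a root $r$ and assemble this link from the leaves towards $r$. Suppose that $v\ne r$ has branches $B^1,\dots,B^k$ not containing $r$, and put $B=\{v\}\cup B^1\cup\dots\cup B^k$. If $v\in V_G$, define
\begin{equation}\label{eq:recursion}
X^B=\Sigma\bigl(H\otimes X^{B^1}\otimes\dots\otimes X^{B^k},\,e_v\bigr),
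\end{equation}
where the weight of $v$ is absorbed in $\tau$. If $v$ is an arrow, take instead the part $X_0$ of the product. In both cases $X^B$ is a $\cK$-module, through the second component of $H$. At the root, do the same without the factor $H$, and call the result $C$.

The map $e_v$ collects the corrections from Theorem~\ref{thm:input}(2) and (3), including a final switch to the alpha-parallel arc if needed. We mark them with a formal variable $\hbar$. Up to homotopy, $e_v$ is a product of factors $1+\hbar\phi_i\psi_j$, and
\begin{equation}\label{eq:odd}
\text{for $i\ne j$, the pairs $(i,j)$ and $(j,i)$ together occur an odd number of times.}
\end{equation}
Indeed, each such pair of indices occurs once in the connected sum that joins the two factors, and an even number of times in every other correction.

The \emph{lattice degree} of a generator is its total Hopf degree plus the number of its cube coordinates equal to $0$. Give $\hbar$ degree $2$. Then all differentials, and hence $\Phi,\Psi,\phi,\psi$, have degree $-1$. We use the superscripts $\tw$ and $\un$ for the specializations $\hbar=1$ and $\hbar=0$. By Theorem~\ref{thm:input}, the product completion of $C^{\tw}$ is a model for $\CFL(Y,L)$.

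\begin{prop}[{\cite[Proposition 4.4]{OSS1}, \cite[Sections 4.11, 5.2 and 5.3]{BLZ}}]\label{prop:lattice}
There is an $R$-linear quasi-isomorphism from $C^{\un}$ to the link lattice complex, under which every $U_v$ acts as $U$. This holds with direct sums and with direct products. It also holds for the $\cK$-modules $X^{B,\un}$.
\end{prop}

No assumption on $b_1$ enters here. At each vertex of the cube, the homology lies in Hopf degree zero. Projection onto it is a chain map, because the maps of length at least two in $C^{\un}$ raise the Hopf degree. The resulting cube of homology groups is the lattice complex by \cite[Proposition 5.3]{BLZ}.

\subsection{Completions}

Let $\fa$ be the ideal generated by the arrow variables and all $U_v$. Write $\widehat C^{\tw}$ and $\widehat C^{\un}$ for the $\fa$-adic completions. The next lemma is a version of the truncation argument of \cite{MO}.

\begin{lem}\label{lem:truncate}\leavevmode
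\begin{enumerate}
\item The complexes $\widehat C^{\tw}$ and $\widehat C^{\un}$ map quasi-isomorphically to the product completions. The homology of $\widehat C^{\un}$ is finitely generated over $\widehat R$.
\item If $B$ has no arrows, then $X_1^{B,\un}$ modulo all the variables $U_v$ has finitely generated homology over $\F[T^{\pm1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
Reduce modulo $\fa$ in case (1), and modulo the $U_v$ in case (2). The result is a direct sum of finitely generated free modules over $\F$ or $\F[T^{\pm1}]$, indexed by the Alexander gradings $s=(s_u)$ of the surgered components. Call a map controlled if it changes $s$ by a bounded amount.

Fix $u$. For $s_u\gg0$, the edge map $\sigma_u$ is a homotopy equivalence, and $\tau_u$ vanishes because $\tau(Z)=UT$. For $s_u\ll0$ their roles are exchanged. So there is a controlled map $h$ which contracts the cone in direction $u$ for $|s_u|\gg0$, at each value of the other cube coordinates. In that range, $1+[\d,h]$ strictly increases the other cube coordinates. Hence a power of it vanishes for $|s_u|\gg0$.

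The composite of these powers over all $u$ vanishes on all but finitely many summands. It is homotopic to the identity by a controlled homotopy, which extends to the direct product. Thus the homology is finitely generated, and the quotient of the product by the sum is acyclic. This proves (2), and proves (1) modulo $\fa$.

The completions in (1) are flat and complete over the power series ring in the generators of $\fa$. The quasi-isomorphism and finite generation therefore lift to that ring. Finally, each $U_v$ acts on the homology of $\widehat C^{\un}$ as $W_1Z_1$.
\end{proof}

\section{Removing the correction terms}\label{sec:untwist}

In this section we complete all modules at the ideal generated by the variables $U_v$, and write $\widehat\cO_0,\widehat\cO_1$ for the completed rings. For two complexes over $\F[\hbar]$ with the same basis, $X\approx X'$ means that there is an isomorphism of lattice degree zero which is the identity modulo $\hbar$. Any degree zero chain map which is the identity modulo $\hbar$ is invertible, since the generators lie in a bounded range of degrees. We call $X$ \emph{untwisted} if $X\approx X^{\un}[\hbar]$. All homotopies are homogeneous for the lattice degree.

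\subsection{The module of a branch}

A \emph{level function} on a $\cK$-module is a $\Z$-grading which is preserved by the differentials, the coefficients and $\sigma$, and is raised by one by $\tau$.

\begin{lem}\label{lem:dichotomy}
If $B$ is essential, then $X^B$ has a level function. Otherwise, $\psi\simeq0$ on $X^B_1$. This remains true if any of the correction terms inside $B$ are dropped.
\end{lem}

\begin{proof}
Let $B$ be a branch at $v$, and let $\lambda$ be the vector of linking numbers of $v$ with the weighted vertices of $B$. If $B$ is essential, choose a rational $\gamma\in\ker Q_B$ with $\gamma\cdot\lambda=1$. Then $\lfloor\sum_u\gamma_uA_u\rfloor$ is a level function.

Otherwise $\lambda=Q_B\rho$ for a rational vector $\rho$. The function $n=\lfloor A_v-\sum_u\rho_uA_u\rfloor$ is preserved by the differential and the arrow variables, and is raised by one by $T$. A term of the differential from a generator $x$ to a generator $y$ therefore involves $T^{n(x)-n(y)}$. So the diagonal map $x\mapsto n(x)x$ is a null-homotopy of $\psi$. Only the Alexander gradings were used.
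\end{proof}

The second case is the mechanism of \cite[Corollary 4.8]{Z2}.

\begin{lem}\label{lem:generic}
If $B$ has no arrows, then $f\psi\simeq0$ on $X_1^{B,\un}$ for some $f\in\widehat\cO_1$ not divisible by $U$.
\end{lem}

\begin{proof}
The lattice model of $X_1^{B,\un}$ is free over $\cO_1$. Its reduction modulo $U$ has finitely generated homology, because the complex in Lemma~\ref{lem:truncate}(2) is quasi-isomorphic to a sum of shifted copies of this reduction. So its completion is equivalent to a finite free complex $P$ over the regular ring $\widehat\cO_1$.

The localization of $\widehat\cO_1$ at the prime $(U)$ is a discrete valuation ring. Over it, $P$ splits into complexes with one generator and complexes with two generators and differential $U^k$. On these $\psi=0$. Thus some $f\notin(U)$ annihilates the homotopy class of $\psi$ on $P$. Finally, $X_1^{B,\un}$ is homotopy equivalent to the tensor product of $P$ with the Koszul complex on the elements $U_u+U$, $u\in B$, since both resolve the lattice model. The Koszul differential does not involve $T$.
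\end{proof}

\subsection{Changing the correction at one vertex}

Let $X=X^0\otimes\dots\otimes X^k$. For $\widehat\cO_1$-linear combinations $\xi,\eta$ of the $\phi_i$ and $\psi_i$, put
\[
\langle\xi,\eta\rangle=1+\hbar\xi\eta.
\]
Up to homotopy, these maps generate an elementary abelian $2$-group $\mathcal G$, and the bracket is symmetric and multiplicative in each variable. Write $e\sim e'$ if $\Sigma(X,ee'')\approx\Sigma(X,e'e'')$ for every $e''\in\mathcal G$. This relation is compatible with products.

\begin{lem}\label{lem:moves}\leavevmode
\begin{enumerate}
\item $\langle\phi_i,\psi_j\rangle\sim\langle\phi_j,\psi_i\rangle$.
\item $\prod_j\langle\phi_i,\psi_j\rangle\sim1$.
\item If some factor has a level function, then $\langle\phi_i,\psi_j\rangle\sim\langle\phi_i,U\phi_j\rangle$ for all $i,j$. In particular $\langle\phi_i,\psi_i\rangle\sim1$.
\item If $f\psi_j\simeq0$ for some $f\in\widehat\cO_1$ not divisible by $U$, then $\langle\phi_i,\psi_j\rangle\sim1$.
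\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $g$ is an automorphism of $X_0$ with $\sigma g\simeq g_\sigma\sigma$ and $\tau g\simeq g_\tau\tau$. Then $g$, $g_\sigma$ and the homotopies give an isomorphism from $\Sigma(X,e)$ to $\Sigma(X,g_\sigma eg_\tau^{-1})$. In each use below, it is the identity modulo $\hbar$.

(1) Set $x=\langle\phi_i,\psi_j+U\phi_j\rangle$ and $y=\langle\phi_j,\psi_i+U\phi_i\rangle$. By \eqref{eq:chain}, the map $g=1+\hbar\Phi_i\Psi_j$ has $(g_\sigma,g_\tau)=(x,y)$. Hence $xy\sim1$, which is the claim.

(2) The operator $T\,\d/\d T$ acts on $X_1$ linearly over $\F[U]\otimes\cP$, and its commutator with the differential is $\sum_j\psi_j$. So $\langle\phi_i,\sum_j\psi_j\rangle$ is homotopic to the identity over $\F[U]\otimes\cP$. This suffices to identify the cones.

(3) The level function of the factor induces one on $X$. With $x,y,g$ as in (1), the map $g'=1+\hbar\Psi_i\Phi_j$ has $(g'_\sigma,g'_\tau)=(y,x)$. Put $c_n=\lfloor n/2\rfloor$, and act on level $n$ of $X_0$ by $g^{c_n}(g')^{c_{n-1}}$, with exponents taken modulo $2$. On level $n$ of $X_1$, this multiplies $e$ by
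\[
x^{c_n}y^{c_{n-1}}\cdot y^{c_{n-1}}x^{c_{n-2}}=x.
\]
Hence $x\sim1$. The last assertion follows from $\phi_i^2\simeq0$.

(4) The map $(\sigma,\tau)\colon\widehat\cO_0\to\widehat\cO_1/f\times\widehat\cO_1/f$ is onto. Indeed, modulo $U$ the subspace $Z\F[Z]$ maps onto the first factor and to zero in the second, and $W\F[W]$ does the reverse. Choose $q$ with $\sigma(q)\equiv0$ and $\tau(q)\equiv T$ modulo $f$, and set
\[
g=1+\hbar q\,\Psi_i(W\Phi_j+Z\Psi_j).
\]
By \eqref{eq:chain}, the operator $W\Phi_j+Z\Psi_j$ corresponds to $\psi_j$ under both $\sigma$ and $\tau$. Since $f\psi_j\simeq0$, we obtain $g_\sigma\simeq1$ and $g_\tau\simeq\langle\phi_i,\psi_j\rangle$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:positive} and~\ref{thm:modU}}

\begin{prop}\label{prop:untwist}
Suppose that the root $r$ is an arrow and a leaf, and let $B=\Gamma-r$.
\begin{enumerate}
\item[(a)] If each vertex of $V_G$ has at most one critical branch not containing $r$, then the $\cK$-module $X^B$ is untwisted.
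\item[(b)] If each vertex of $V_G$ has at most two critical branches, then $X_0^B$ is untwisted.
\item[(c)] The complex $X_0^B/U_r$ is always untwisted.
\end{enumerate}
\end{prop}

\begin{proof}
We induct on the size of the tree. Within a given tree, we remove the corrections one vertex at a time, moving away from $r$.

First we check that this makes sense. For a $\cK$-module $X'$, the construction $\Sigma(X'\otimes-,1)$ is a dg functor. It commutes with products, cones and derivatives in any other copy of $\cK$. The same holds for $(X'\otimes-)_0$. So once the corrections between $r$ and a vertex $v\in V_G$ have been removed, the whole complex has the form
\[
\Sigma(X^0\otimes X^1\otimes\dots\otimes X^k,e_v).
\]
Here $X^j=X^{B^j}$ for $j\ge1$, and $X^0$ is obtained from the factor $H$ in \eqref{eq:recursion} by absorbing the rest of the tree. We must show that $\langle\phi_i,\psi_j\rangle\sim1$ for all $i,j$.

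If no $B^j$ is essential, then $\psi_j\simeq0$ for $j\ge1$, and Lemma~\ref{lem:moves}(2) handles $j=0$. So assume that some $B^j$ is essential. Then Lemma~\ref{lem:moves}(3) applies, and disposes of the case $i=j$.

In cases (a) and (b), call $j\ge1$ \emph{harmless} if $B^j$ is not critical. Such a $j$ satisfies the hypothesis of Lemma~\ref{lem:moves}(4). If $B^j$ is not essential, this is Lemma~\ref{lem:dichotomy}. If $B^j$ has no arrows, then $X^j$ is untwisted by (a) for the smaller tree $B^j\cup\{v\}$, with $v$ as its only arrow, and Lemma~\ref{lem:generic} applies.

In case (b), also call $0$ harmless if the branch containing $r$ is not critical. That branch is then not essential. Since the map $\tau_r$ is absent in case (b), the proof of Lemma~\ref{lem:dichotomy} gives $\psi_0\simeq0$.

By Lemma~\ref{lem:moves}(1) and (4), $\langle\phi_i,\psi_j\rangle\sim1$ whenever $i$ or $j$ is harmless. At most two indices are not harmless. If there are two, say $i$ and $j$, then Lemma~\ref{lem:moves}(2) gives
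\[
\langle\phi_i,\psi_j\rangle\sim\prod_{n\ne j}\langle\phi_i,\psi_n\rangle\sim1.
\]

In case (c), by Lemma~\ref{lem:moves}(3) it suffices to show that $U_v\simeq0$ on the $\cK$-module $X^0$. Let $w$ be the neighbor of $v$ towards $r$. At each vertex of $H$, the map $U_v+U_w$ has a null-homotopy $F_0\to F_1$. These homotopies commute with the edge maps, because $F_1\to F_0$ is injective, and with the diagonal maps, for degree reasons. So $U_v\simeq U_w$ on $H$, and hence on $X^0$. Repeating this along the path to $r$, where no corrections remain, gives $U_v\simeq U_r=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:positive} and~\ref{thm:modU}]
Root $\Gamma$ at an arrow $r$. Then $C$ is the tensor product over $\F[W_r,Z_r]$ of the complexes $X_0^B$, where $B$ runs over the branches at $r$. The hypothesis of Theorem~\ref{thm:positive} passes to each tree $B\cup\{r\}$. By Proposition~\ref{prop:untwist}(b), there is an isomorphism $1+N\colon\widehat C^{\tw}\to\widehat C^{\un}$ in which $N$ strictly lowers the lattice degree.

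Both differentials are homogeneous for the $\Spin^c$ decomposition, and for the Maslov and Alexander gradings where defined. So the part of $1+N$ which preserves these is again a chain map. It has the same triangular form, and is therefore an isomorphism. Theorem~\ref{thm:input}(1), Lemma~\ref{lem:truncate} and Proposition~\ref{prop:lattice} now connect the two sides of \eqref{eq:main} by $\widehat R$-linear quasi-isomorphisms. These are $A_\infty$ homotopy equivalences \cite[Section 2.3]{BLZ}.

For Theorem~\ref{thm:modU}, take $r$ to be the $j$th arrow and use Proposition~\ref{prop:untwist}(c). The other quasi-isomorphisms survive reduction modulo $U_r$, since $U_r$ acts injectively on all the complexes involved.
\end{proof}

\section{An obstruction class}\label{sec:obstruction}

From now on, modules are not completed unless this is indicated.

\subsection{Deformations of a graded complex}

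\begin{lem}\label{lem:deform}
Let $(C,\d)$ be a bounded $\Z$-graded complex of $\widehat R$-modules with finitely generated homology. Let $\d'=\d+t+t'$ be another differential, where $t$ has degree $-3$ and $t'$ is a sum of maps of lower degree. If $t\ne0$ in the derived category, then $(C,\d)$ and $(C,\d')$ are not homotopy equivalent as ungraded $A_\infty$-modules.
\end{lem}

\begin{proof}
Choose a quasi-isomorphism $q\colon P\to(C,\d)$ from a finite free graded complex. Let $N$ and $N'$ be the homology of $\Hom(P,C)$, formed with $\d$ and with $\d'$. An $A_\infty$ equivalence gives a zigzag of linear quasi-isomorphisms, and $\Hom(P,-)$ preserves these. So it suffices to show that $N\not\cong N'$.

The grading gives a finite spectral sequence from $N$ to $N'$. It has a nonzero differential, since $[q]$ is sent to $[tq]\neq 0$. Let $\mathfrak p$ be a minimal prime in the union of the supports of the images of its differentials. After localizing at $\mathfrak p$, these images have finite length and are not all zero.

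For a finitely generated module $M$, let $\delta(M)$ be the length of the largest finite length submodule of $M_{\mathfrak p}$. This number does not increase on passing to a submodule. It strictly decreases on dividing $M_{\mathfrak p}$ by a nonzero submodule of finite length, and it is subadditive in extensions. Hence $\delta(N')\le\delta(E^\infty)<\delta(N)$.
\end{proof}

\subsection{A class on the cotangent bundle of $\mathbb P^1$}\label{sub:class}

Identify the monomial $U^iT^k$ with the affine function $l\mapsto i+kl$. For a cell $I=\{n\}$ or $I=[n,n+1]$ of the real line, let $\cO(I)\subset\F[U^{\pm1},T^{\pm1}]$ be spanned by the monomials which are nonnegative on $I$. Then $\cO([n,n+1])\cong\cO_0$, with $Z$ and $W$ corresponding to $l-n$ and $n+1-l$. Its inclusions into $\cO(\{n\})$ and $\cO(\{n+1\})$ are $\sigma$ and $\tau$.

Let $S$ be the surface obtained by gluing
\[
\Spec\cO([-1,0])=\Spec\F[T^{-1},UT]\quad\text{and}\quad\Spec\cO([0,1])=\Spec\F[UT^{-1},T]
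\]
along $S_0=\Spec\cO(\{0\})$. This is $T^*\mathbb P^1$. Its zero section $E$ is cut out by $UT$ and $UT^{-1}$ in the two charts. Put $D=2E$, and let $G$ be the two-term complex $[\cO\to\cO(D)]$, which projects to $\cO=\cO_S$. Both $G$ and $\cO_D$ are supported on $E$, and $U^2$ annihilates $\cO_D$.

Let $\Delta\colon S\to S^3$ be the small diagonal, with normal bundle $\mathcal N=T_S^{\oplus3}/T_S$. Over an affine open set, the $\Ext$ algebra of $\Delta_*\cO$ is $\Lambda^*\mathcal N$. Write $\phi=\d_U$ and $\psi=T\d_T$ for the vector fields on $S_0$, and $\phi_i,\psi_i$ for the sections of $\mathcal N$ which they define in the $i$th summand. Let $\beta$ be any sum of terms $\phi_i\wedge\psi_j$ satisfying \eqref{eq:odd}. Define a morphism in the derived category of $S^3$ by
\begin{equation}\label{eq:theta}
\theta\colon\ \Delta_*G\to\Delta_*\cO\to\Delta_*\cO_{S_0}\xrightarrow{\ \beta\ }\Delta_*\cO_{S_0}[2]\to\Delta_*\cO[3]\to\Delta_*\cO_D[3],
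\end{equation}
where the fourth arrow is the Mayer--Vietoris connecting map.

\begin{prop}\label{prop:theta}
The morphism $\theta$ is nonzero.
\end{prop}

\begin{proof}
Let $\theta_0\in\Ext^3(\Delta_*\cO,\Delta_*\cO_D)$ be the composite of all arrows but the first. By the Mayer--Vietoris sequence, $\theta_0=0$ exactly when $\beta$ modulo $U^2$ is a sum of restrictions of sections of $\Lambda^2\mathcal N\otimes\cO_D$ from the two charts.

Define $n_1,n_2\colon\mathcal N\to T_S$ by $n_i(\xi_1,\xi_2,\xi_3)=\xi_i+\xi_3$. Map $\Lambda^2\mathcal N$ to $T_S\otimes T_S$ by
\[
\nu\wedge\nu'\mapsto n_1(\nu)\otimes n_2(\nu')+n_1(\nu')\otimes n_2(\nu).
\]
For a section of $T_S\otimes T_S$ over $S_0$, let $\operatorname{res}\in\F$ be the sum of the coefficients of the three monomial tensors
\[
\phi\otimes\psi,\qquad\psi\otimes\phi,\qquad U\phi\otimes\phi.
\]
This is well defined modulo $U^2$. The image of $\phi_i\wedge\psi_j$ is $\phi\otimes\psi$ or $\psi\otimes\phi$ if $i\ne j$. It is $0$ or $\phi\otimes\psi+\psi\otimes\phi$ if $i=j$. There are three pairs of distinct indices, so \eqref{eq:odd} gives $\operatorname{res}(\beta)=1$.

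The three tensors have weight $U^{-1}$ for the torus which scales $U$ and $T$. On either chart, with coordinates $W,Z$, the sections of that weight are spanned by $\d_W\otimes\d_Z$ and $\d_Z\otimes\d_W$. As in \eqref{eq:chain}, these restrict, in some order, to $\phi\otimes(\psi+U\phi)$ and $(\psi+U\phi)\otimes\phi$. Both have $\operatorname{res}=0$. Hence $\theta_0\ne0$.

If $\theta=0$, then $\theta_0$ factors through $\Delta_*\cO\to\Delta_*\cO(D)$. This map is multiplication by the canonical section of the pullback of $\cO(D)$ from the first factor of $S^3$. Multiplication by a section commutes with all morphisms, and this section is zero on $\Delta_*\cO_D$. So $\theta_0$ would vanish, a contradiction.
\end{proof}

\subsection{Two faithful functors}

If $\cX$ is a complex of quasi-coherent sheaves on $S$ with an action of an algebra $A$, let
\[
\sF_{\cX}(-)=R\Gamma\bigl(S^3,\,-\otimes^L(\cX\boxtimes\cX\boxtimes\cX)\bigr).
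\]
This functor takes values in the derived category of $A^{\otimes3}$-modules.

The formulas $U=xy$ and $T=x/y$ define a finite flat map of degree two from the blow-up of $\Spec\F[x,y]$ at the origin to $S$. The direct image of the structure sheaf is a sheaf $\cL$ of $\Z/2$-graded $\F[x,y]$-modules. Its even part is $\cO$. Its odd part is $x\cO+y\cO\cong\cO+T^{-1}\cO$, where $x,y$ correspond to $1,T^{-1}$. These data and the relation $xy=U$ determine the module structure.

\begin{lem}\label{lem:mckay}
The functor $\sF_{\cL}$ is faithful.
\end{lem}

\begin{proof}
Compose it with $-\otimes^L_{\F[x,y]^{\otimes3}}\cL^{\boxtimes3}$. The composite has as its kernel the third external power of the complex $\cL\boxtimes^L_{\F[x,y]}\cL$ on $S\times S$. On a product of two charts this complex is, up to symmetry, one of
\[
\F[T,T',y]/\bigl((T+T')y\bigr),\qquad\F[T,T'^{-1},y]/\bigl((1+TT'^{-1})y\bigr),
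\]
with no higher Tor. Its odd part, a direct summand, is thus a line bundle on the diagonal. So the composite functor has tensoring with a line bundle as a direct summand.
\end{proof}

Fix $p\ge3$. Let $\cA$ be the $\F[U]$-linear category with objects $k\in\Z/p$, generated by the following arrows:
\begin{itemize}
\item $x_-\colon{-1}\to0$, $x_+\colon0\to1$, $y_-\colon0\to-1$ and $y_+\colon1\to0$, subject to $x_\pm y_\pm=U$ and $y_\pm x_\pm=U$;
\item for $1\le k\le p-2$, one arrow $f_k$ between $k$ and $k+1$, in either direction.
\end{itemize}
Let $\cB$ be the category with two objects whose modules are the $\Z/2$-graded $\F[x,y]$-modules. Define $\kappa\colon\cA\to\cB$ by sending $0$ to the odd object and all other objects to the even one, with $x_\pm\mapsto x$, $y_\pm\mapsto y$, $f_k\mapsto1$ and $U\mapsto xy$.

\begin{lem}\label{lem:cycle}
Restriction along $\kappa^{\otimes3}$ is faithful on derived categories.
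\end{lem}

\begin{proof}
It suffices to split the multiplication map $\cB\otimes^L_{\cA}\cB\to\cB$ in the derived category of bimodules. Use the bar complex for the source, and write $x',y'$ for the right actions. Its differential in low degrees is
\[
\d[f]=\kappa(f)[k]+\kappa(f)'[k'],\qquad\d[g|f]=\kappa(g)[f]+[gf]+\kappa(f)'[g],
\]
where $f\colon k\to k'$. Let $P=\sum_k[f_k]$, so that $\d P=[1]+[-1]$.

The Koszul resolution of $\cB$ has two generators in degree $0$, four in degree $1$ and two in degree $2$. They correspond to the objects, the arrows and the relations $xy=yx$. Send them respectively to
\begin{gather*}
[0],\quad[1];\qquad\qquad[x_+],\quad[y_+],\quad[x_-]+xP,\quad[y_-]+y'P;\\
[y_+|x_+]+[x_-|y_-],\qquad[x_+|y_+]+[y_-|x_-]+\sum_k\bigl([U|f_k]+[f_k|U]\bigr).
\end{gather*}
The boundary of the last sum is $(xy+x'y')P+[U\,\mathrm{id}_1]+[U\,\mathrm{id}_{-1}]$. With this, the formulas for $\d$ show that the assignment is a chain map. It lifts the identity of $\cB$.
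\end{proof}

\section{Computations}\label{sec:examples}

\subsection{The sheaf of an essential branch}\label{sub:sheaf}

We use the cubical form of the lattice complex. For a characteristic vector $K$, put $\chi_K(l)=-\frac12(K(l)+l\cdot l)$. To the generator $U^i[K,E]$ of \cite[Section 4]{BLZ}, associate the unit cube $\square$ spanned by $E$ and the function $\chi_K-\max_\square\chi_K-i$. Here and below, maxima and inequalities on a cube refer to its vertices.

The generators then become pairs, up to translation, consisting of a cube and an integer valued polynomial with quadratic part $-\frac12l\cdot l$ which is nonpositive on the cube. The differential is the cubical boundary in the weighted directions. In each arrow direction the cube is $[0,1]$, and $Z_j,W_j$ subtract $l_j,1-l_j$ from the polynomial.

Let $B$ be $B_1$ or $B_2$, and put $p=2$ or $p=24$ respectively. We denote the coordinate of a vertex of $B$ by the name of that vertex, and the coordinate of $v$ by $l$. The kernel of $Q_B$ is generated by a vector $\gamma$ with $a=1$ and $c=p$. For $B_1$ it is $(1,2,1)$. For $B_2$, eliminating the leaves gives the equations
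\[
c=24a,\quad a-\tfrac1{24}c+z_1+z_2=0,\quad c+u_j+b_j=0,\quad z_j=0,\quad z_j=\tfrac16b_j,
\]
so $\gamma$ has $u_j=-24$ and $z_j=b_j=0$.

For each weighted vertex $u$ of $B$, choose an integer valued quadratic polynomial $\chi_u$ whose second difference is minus the weight of $u$. For each tuple of integers $s=(s_j)$ indexed by the arrows of $B$, set
\[
w_s=\sum_u\chi_u(u)-\sum_{\text{edges }uu'}uu'-la+\sum_j\max(0,\,s_j-n_j).
\]
The second sum runs over edges between weighted vertices of $B$, and $n_j$ is the coordinate of the neighbor of the $j$th arrow. These choices single out a direct summand $\cX$ of $X^{B,\un}$. It splits by levels into pieces $\cX(I)$ over $\cO(I)$, indexed by the cells $I$ of the $l$-line. By Proposition~\ref{prop:lattice}, $\cX(I)$ maps quasi-isomorphically to
\begin{equation}\label{eq:sublevel}
\Bigl(\bigoplus_{s,h}C_*\{\square: w_s\le h\text{ on }I\times\square\}\Bigr)\Big/\gamma.
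\end{equation}
Here $h$ runs over integral affine functions of $l$, and $\square$ over cubes in the weighted directions of $B$. The variable $Z_j$ lowers $s_j$ by one and acts by inclusion, while $W_j$ raises $s_j$ by one and adds $1$ to $h$. Translation by $\gamma$ changes the slope of $h$, so it permutes the summands freely. The cells $[-1,0]$, $\{0\}$ and $[0,1]$ define an object of the derived category of $S$, with an action of the arrow variables. We also call it $\cX$.

We simplify \eqref{eq:sublevel} by \emph{eliminating coordinates}, as in \cite{LN}. Suppose that, as a function of one coordinate $u$, each $w_s$ is first nonincreasing and then nondecreasing. Suppose also that the vertices of every cube in the remaining coordinates, including $l$, have a common minimizing value of $u$. Then forgetting $u$ is a quasi-isomorphism to the complex defined by $\min_uw_s$, because the fiber over each cube is a nonempty interval.

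For example, a leaf $u$ of weight $-p$ with $\chi_u(u)=p\binom u2+ru$ can be eliminated. If its neighbor has coordinate $n$, it contributes $m(n-r)$, where
\[
m(n)=\min_{u\in\Z}\Bigl(p\binom u2-un\Bigr).
\]
The minimizers are the $u$ with $p(u-1)\le n\le pu$, and $m(n+1)-m(n)=-\lfloor n/p\rfloor-1$. So the second difference of $m$ is $-1$ at multiples of $p$ and zero elsewhere.

We always take $\chi_a(a)=p\binom a2$. Suppose that only $a$ and $c$ remain. Then $a$ can be eliminated as well. A common minimizer exists except on those squares in the $(c,l)$-plane where $c+l$ takes the values $n-1,n,n,n+1$ with $n=pa_0$. On such a square, $a_0$ minimizes at the first three corners and costs one more at the last, and $a_0+1$ does the reverse. Apart from $m(c+l)$, the function $\min_aw_s-h$ is a sum of a function of $c$ and a function of $l$. Since $m(n-1)+m(n+1)=2m(n)-1$, if it is nonpositive at all four corners, then it is negative at the first or the last. So the fiber is again a nonempty interval.

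In both examples we will arrive at
\[
w_s=m(c+l)-m(c)+\omega_s(c)
\]
for some functions $\omega_s$. Let $\Lambda_c$ be the sheaf on $S$ spanned, over each cell, by the $h$ with $h\ge m(c+l)-m(c)$ on that cell. Only $l\in\{-1,0,1\}$ matters, and we find
\begin{equation}\label{eq:Lambda}
\Lambda_c=\cO\ \ (-p<c<0),\qquad\Lambda_0=\cO+T^{-1}\cO,\qquad\Lambda_{c+p}=T^{-1}\Lambda_c.
\end{equation}
Since $UT^{\pm1}$ are regular on $S$, we have $U\Lambda_c\subset\Lambda_{c'}$ whenever $-p<c,c'<p$. Subcomplexes of a line have no higher homology. So the reduced complex is quasi-isomorphic to the sheaf $M=(\bigoplus_sM_s)/\gamma$, where
\begin{equation}\label{eq:M}
M_s=\Bigl(\bigoplus_{c\in\Z}U^{\omega_s(c)}\Lambda_c\,e_c\Bigr)\Big/\bigl(he_c=he_{c+1}\text{ whenever both are defined}\bigr).
\end{equation}

\subsection{The branch $B_1$}

\begin{lem}\label{lem:B1}
For a suitable summand $\cX$ of $X^{B_1,\un}$, there is a quasi-isomorphism $\cX\to M\cong\cL$ on $S$, under which the arrow variables $W,Z$ act as $x,y$.
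\end{lem}

\begin{proof}
Eliminate the leaf $c'$ with $r=0$. The function $2m(c)+\chi_c(c)$ has the same second differences as $\lfloor c/2\rfloor$, so we may choose $\chi_c$ to make them equal. Then
\[
\omega_s(c)=\lfloor c/2\rfloor+\max(0,s-c).
\]
For $l=-1,0,1$, the function $w_s$ equals $\max(c,s)$, $\omega_s(c)$ and $\max(0,s-c)-1$ respectively. Each is nonincreasing for $c\le s$ and nondecreasing for $c\ge s$. So $c$ can be eliminated too, and $M_s=U^{\lfloor s/2\rfloor}\Lambda_s$. Thus
\[
M_{-1}=U^{-1}\cO,\qquad M_0=\cO+T^{-1}\cO,\qquad M_1=T^{-1}\cO,
\]
and $\gamma$ identifies $M_s$ with $M_{s+2}$. The map $W\colon M_{-1}\to M_0$ sends the generator to $1$, and $Z\colon M_1\to M_0$ sends it to $T^{-1}$. This is the sheaf $\cL$.
\end{proof}

\subsection{The branch $B_2$}

Here $\gamma$ vanishes at the neighbors of the arrows, so translation by $\gamma$ preserves $s$. From now on, $M_s$ denotes the quotient of \eqref{eq:M} by $\gamma$. The branch is designed so that the minimum of $\omega_s$ travels once around the circle $\mathbb R/24\Z$ as $s$ travels around a square.

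\begin{lem}\label{lem:B2reduce}
Let $g_1,g_2\colon\Z\to\Z$ be functions whose increments $g_j(n+1)-g_j(n)$ are the indicator functions of $[0,12)+24\Z$ and $[6,18)+24\Z$ respectively. For a suitable summand $\cX$ of $X^{B_2,\un}$, there is a chain map $\cX\to M$, up to a degree shift, such that $U$ acts invertibly on the homology of its cone. The module $M$ is generated by the $M_s$ with $s\in[0,6]^2$, and for these $s$,
\[
\omega_s(c)=\sum_{j=1}^2\bigl(g_j(c+d_j)-g_j(c)\bigr),\qquad d_j=s_j-3.
\]
\end{lem}

\begin{proof}
Take $\chi_{z_j}=0$. Consider the following functions of $c$, $u_j$ and $b_j$:
\[
\pi_c(c)=2c-m(c)-g_1(c)-g_2(c),\qquad\pi_{u_j}(u)=g_j(-u-3)+u,
\]
and $\pi_b$, defined by $\pi_b(0)=0$ and $\pi_b(b+1)-\pi_b(b)=\lfloor b/6\rfloor+1$. Their second differences $\pi''$ are $24$-periodic and at most $1$. The sums of $1-\pi''$ over a period are $23$, $24$ and $20$ respectively, which are the numbers of leaves. For each residue $r$, give the parameter $r$ to $1-\pi''(r)$ of the leaves at the vertex. After eliminating all leaves, and choosing the affine parts of the $\chi$'s suitably, the terms depending only on $c$, $u_j$ and $b_j$ are $\pi_c$, $\pi_{u_j}$ and $\pi_b$.

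Fix $j$ and drop it from the notation. The terms involving $z,u,b$ are
\[
\pi_u(u)+\pi_b(b)+\max(0,s-b)-z(c+u+b).
\]
The increments of $\pi_u$ are periodic and take both values $0$ and $1$. As a function of $u$, the expression is therefore nondecreasing for $z\le0$, nonincreasing for $z\ge1$, and unbounded in both directions. The cubes whose $z$-component is not the edge $[0,1]$ span a subcomplex. In it, every fiber in the $u$-direction is a ray, so $U$ acts invertibly on its homology. We pass to the quotient, in which every cube has $z$-component $[0,1]$.

The expression is convex in $b$, and the point of $[0,6]$ nearest to $s$ minimizes it for both $z=0$ and $z=1$. Eliminating $b$ and taking the maximum over $z$ leaves
\[
\pi_u(u)+\max\bigl(\max(0,s),\ \max(0,s-6)-c-u\bigr).
\]
This is independent of $s$ for $s\le0$, and it increases by one with $s$ for $s\ge6$. So $Z$, respectively $W$, is an isomorphism in these ranges. This gives the claim about generators, and reduces us to $0\le s\le6$.

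For such $s$, the function is nonincreasing for $u\le-c-s$ and nondecreasing afterwards. Adjacent values $c,c+1$ have a common minimizer. It is $-c-s$ if $\pi_u(-c-s)=\pi_u(-c-s-1)$, and $-c-s-1$ otherwise. Eliminating $u$ leaves
\[
s+\pi_u(-c-s)=g(c+s-3)-c.
\]
Add these terms for $j=1,2$ to $\pi_c$, and eliminate $a$.
\end{proof}

\begin{lem}\label{lem:B2loop}
There is a loop $s(k)$, $k\in\Z/24$, such that the sheaves $M_{s(k)}$ form an $\cA$-module, in which the generating arrows act by arrow variables and $U$ acts by $W_1Z_1$. There are maps of sheaves of $\cA$-modules
\[
\kappa^*\cL\xrightarrow{\ \iota\ }(M_{s(k)})_k\xrightarrow{\ \pi\ }\kappa^*\cL/U^2
\]
whose composite is the projection.
\end{lem}

\begin{proof}
Let $d(k)$, $k\in\Z$, run counterclockwise in unit steps around the boundary of $[-3,3]^2$, with $d(0)=(0,3)$ and $d(\pm1)=(\mp1,3)$. Let $s(k)=d(k)+(3,3)$, and abbreviate $\omega_{s(k)}$ and $M_{s(k)}$ to $\omega_k$ and $M_k$.

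The function $\omega_k$ is $24$-periodic. At $c=3,9,15,21$ it takes the values $d_1,d_1+d_2,d_2,0$, and it is monotone between consecutive points of $3+6\Z$. For $6i\le k\le6i+6$, consider the interval $J_i=[6i-9,6i+15]$. On it, $\omega_k$ attains its minimum $\nu_k$ at the midpoint $6i+3$ and is monotone on each half. At both ends it attains its maximum, which is $\nu_k+|d_1|+|d_2|\ge\nu_k+3$. On $[-3,3]$ we have
\begin{equation}\label{eq:near0}
\omega_k(c)=\max(0,c+d_1)-\max(0,c).
\end{equation}
Hence a multiple of $24$ minimizes $\omega_k$ only when $k\in24\Z$.

Put $\cL_k=U^{\nu_k}\Lambda_k$. The interval $J_i$ contains exactly one multiple of $24$. By \eqref{eq:Lambda} and the preceding paragraph, $U^{\omega_k(c)}\Lambda_c\subset\cL_k$ for every $c\in J_i$. Indeed, if $\omega_k(c)=\nu_k$ then $\Lambda_c\subset\Lambda_k$, and otherwise we use $U\Lambda_c\subset\Lambda_k$. Where $\omega_k$ is maximal, we even have $U^{\omega_k(c)}\Lambda_c\subset U^2\cL_k$. So
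\[
\pi(he_c)=h\bmod U^2\cL_k,\qquad c\in J_i,
\]
is well defined on $M_k$: it vanishes at the two ends of $J_i$, which $\gamma$ identifies. When $k=6i$, the intervals $J_{i-1}$ and $J_i$ give the same map, since they differ only where $\omega_k$ is maximal. The arrow variables send $he_c$ to $he_c$ or $Uhe_c$, so they commute with $\pi$.

Define $\iota(h)=he_{6i+3}$ if $k\notin24\Z$, and $\iota(h)=he_k$ if $k\in24\Z$. When $k=6i\notin24\Z$ there is no ambiguity, since $\omega_k$ and $\Lambda_c$ are constant on $[6i-3,6i+3]$. For $1\le k\le22$, the sheaves $\cL_k$ and $\cL_{k+1}$ are free of rank one and use a common midpoint. The two arrow variables between them commute with $\iota$ and have product $U$, so one of them is an isomorphism. We let $f_k$ be that one.

Finally,
\[
\cL_{-1}=\cO,\qquad\cL_0=\cO+T^{-1}\cO,\qquad\cL_1=U^{-1}T^{-1}\cO.
\]
Let $x_\pm$ act by $Z_1$, which is the inclusion, and $y_\pm$ by $W_1$, which is multiplication by $U$. These commute with $\iota$. To see this, we need $he_0=he_{\pm3}$ in two cases. In $M_0$ it holds for $h\in\Lambda_{\pm3}$, because $\omega_0$ is constant on $[-3,3]$. In $M_{\pm1}$ it holds whenever $he_0$ is defined, because \eqref{eq:near0} gives $\omega_{\pm1}(c)<\omega_{\pm1}(0)$ for $c=\pm1,\pm2,\pm3$.

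The maps $x_-$ and $y_+$ send the generators to $1$ and $T^{-1}$. The $f_k$ and $\gamma$ identify $\cL_1$ with $\cL_{-1}$, matching their generators. Hence $(\cL_k)_k\cong\kappa^*\cL$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

Let $\Gamma$ be $\Gamma_1$ or $\Gamma_2$, and let $\gamma_1,\gamma_2,\gamma_3$ be the kernel vectors of its three branches. Pairing with $\gamma_1$ shows that any vector in the kernel of the full intersection matrix vanishes at $v$. So this kernel is spanned by the differences $\gamma_i-\gamma_j$, and $b_1(Y)=2$. In $\Gamma_1$ each branch blows down to a leaf of weight $0$, so $Y=\#^2S^1\times S^2$. In $\Gamma_2$ the kernel vectors vanish at the neighbors of the arrows, so the components of $L$ are rationally null-homologous.

\emph{Step 1: reduction to a single class.} Root $\Gamma$ at $v$. Proposition~\ref{prop:untwist}(a) applies to each tree $B\cup\{v\}$, with $v$ regarded as an arrow. For $B_1$ this is clear, as it has only one arrow. In $B_2$, only the vertex $c$ has two branches away from $v$ which contain arrows, and both of these have nondegenerate intersection matrices. So we may replace the three modules $X^B$ by $X^{B,\un}$.

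Consequently $\CFL(Y,L)$ is equivalent to $\widehat C^{\un}$ with a differential $\d+t+t'$ as in Lemma~\ref{lem:deform}. Here $t=\beta\circ\tau$, and $\beta$ is a sum of terms $\phi_i\psi_j$ satisfying \eqref{eq:odd}. The lattice complex is equivalent to $(\widehat C^{\un},\d)$.

Take the summand $\cX$ of Lemma~\ref{lem:B1} or Lemma~\ref{lem:B2reduce} in each branch, and let $\cX^3(I)$ be the tensor product of three copies of $\cX(I)$ over $\cO(I)$. Then
\[
C'=\Cone\Bigl(\bigoplus_n\cX^3([n,n+1])\to\bigoplus_n\cX^3(\{n\})\Bigr)
\]
is the summand of $C^{\un}$ for one $\Spin^c$ structure. For $\Gamma_2$, translation by each $\gamma_i$ changes the weight function by $-l$, because $\omega_s$ is periodic. The weight function is thus invariant under the $\gamma_i-\gamma_j$, so this $\Spin^c$ structure is torsion. As in Section~\ref{sec:untwist}, the isomorphism above may be taken to respect $\Spin^c$ structures. By Lemma~\ref{lem:deform}, applied to the whole complex and to this summand, it remains to show that $t\ne0$ on $\widehat C'$ in the derived category.

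\emph{Step 2: comparison with $\theta$.} The cells $[-1,0]$, $\{0\}$ and $[0,1]$ give a quotient complex of $C'$, which is the \v Cech complex computing $R\Gamma(S,\cX^3)$. Together with the cells $\{\pm1\}$, they give a subcomplex. Since $G$ is acyclic over $\cO(\{\pm1\})$, tensoring this subcomplex with $G$ gives a model for $R\Gamma(S,G\otimes\cX^3)$. We obtain morphisms
\[
\sF_{\cX}(\Delta_*G)\to C'\xrightarrow{\ t\ }C'[3]\to\sF_{\cX}(\Delta_*\cO_D)[3].
\]
We claim that their composite is $\sF_{\cX}(\theta)$.

On the \v Cech complex, $t$ is restriction to $S_0$, followed by $\beta$, followed by the connecting map, exactly as in \eqref{eq:theta}. So we only need to match the two meanings of $\phi_i$ and $\psi_i$. Over $S_0^3$, resolve $\cX^3$ by the tensor product of $\cX^{\boxtimes3}$ with the Koszul resolution of the diagonal. Differentiation by the coordinate $U$ of the $i$th factor is an $R$-linear endomorphism of this complex. Its commutator with the differential is the operator $\phi_i$ plus the derivative of the Koszul differential, and the latter represents the normal vector field $\phi_i$. The same argument applies to $\psi_i$. This proves the claim.

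\emph{Step 3: nonvanishing.} Suppose that $t=0$ on $\widehat C'$ in the derived category. Since $C'$ is a bounded complex of free $R$-modules, $t\colon C'\to\widehat C'$ is then $R$-linearly null-homotopic. Let $C_M$ be the \v Cech complex on $S$ of the underived tensor product $M\otimes M\otimes M\otimes\cO_D$. The map $\cX\to M$ induces a chain map $\rho\colon C'\to C_M$.

For $\Gamma_1$, a power of $\fa$ annihilates $C_M$. So $\rho$ extends over $\widehat C'$, and $\rho t$ is null-homotopic. By Step 2 and Lemma~\ref{lem:B1}, this gives $\sF_{\cL}(\theta)=0$. That contradicts Proposition~\ref{prop:theta} and Lemma~\ref{lem:mckay}.

For $\Gamma_2$, both $C'$ and $C_M$ are graded by $s\in\Z^6$. The module $C_M$ is generated in finitely many of these gradings. Every $U_u$ and every $W_jZ_j$ acts on it as $U$, and $U^2=0$. Hence in each fixed grading, $\fa^nC_M$ vanishes for large $n$. So $\rho$ extends to a map from $\widehat C'$ to the product of the graded pieces of $C_M$. Taking the grading-preserving part of the resulting homotopy shows that $\rho t$ is null-homotopic as a map of graded $R$-modules.

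The homology of $G$ is $U$-torsion, so $\sF_{\cX}(\Delta_*G)\to\sF_M(\Delta_*G)$ is a quasi-isomorphism by Lemma~\ref{lem:B2reduce}. By Step 2, the morphism $\sF_M(\Delta_*G)\to C_M[3]$ induced by $\theta$ is zero. Restrict it to $\cA^{\otimes3}$, using the loop of Lemma~\ref{lem:B2loop} in each branch. Then precompose with $\iota$ and postcompose with $\pi$. Since $\cL$ is locally free and $U^2$ annihilates $\cO_D$, the result is the restriction of $\sF_{\cL}(\theta)$ along $\kappa^{\otimes3}$. By Lemmas~\ref{lem:cycle} and~\ref{lem:mckay}, its vanishing forces $\theta=0$. This contradicts Proposition~\ref{prop:theta}. \qed

\end{document}
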